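\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,mathrsfs,fullpage}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd#1{{\,\rm d}#1}
\def\bfi{\mathbf{i}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Empty columns in the unfriendly seating arrangement\\
at a dining table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the identity of Chern, Hwang and Tsai for
the probability generating function of the number of unfriendly
diners at a table with two rows of seats. We count the columns that
stay empty. Their joint probabilities factorize, so the bivariate
generating function is a geometric series, and the identity is
obtained by summing its residues. No Riccati equation is needed. The
same formula yields the mean and the variance with factorial errors,
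and the local limit theorem. We also correct an asymptotic formula
that accompanies the identity.
\end{abstract}

\section{Introduction}

In 1962 Freedman and Shepp \cite{FS62} asked how many of $n$ seats in
a row end up occupied if customers choose their seats at random but
refuse to sit beside anyone. The expected proportion tends to
$\frac12(1-e^{-2})$; see Friedman and Rothman \cite{FR64}. In the
language of dimers the question goes back to Flory \cite{Flory39} and
Page \cite{Page59}, and it is now a basic example of random
sequential adsorption \cite{Evans93}. The usual way to find the
distribution is to split the row at the first customer, which leads
to a Riccati equation for the bivariate generating function; see
\cite{Page59,Runnenburg82,Krapivsky20}.

At a \emph{dining table} the seats form two rows and $n$ columns, and
a diner also refuses to sit opposite anyone. Each new diner picks
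uniformly one of the seats still admissible, until none is left. Let
$X_n$ be the final number of diners and
$X_n(t):=\mathbb{E}(t^{X_n})$. The limiting proportion
$\frac14(2-e^{-1})$ of occupied seats was found by Baram and Kutasov
\cite{BK92} and by Fan and Percus \cite{FP92}; see also \cite{GKK09},
and Penrose and Sudbury \cite{PS05} for a central limit theorem on
general graphs. The exact distribution is due to Chern, Hwang and
Tsai \cite{CHT15}, whose main result is the identity
\[
    X_n(t)=t\sum_{k\in\mathbb{Z}}R_k(t)^2\rho_k(t)^{-n-1}
    \qquad(n\ge1),
\]
where the $\rho_k$ come from the branches of Lambert's $W$-function
and the $R_k$ are explicit integrals; see Theorem~\ref{thm:id} below.

Their proof, the only one we know of, splits the table at the first
diner. This brings in three further shapes of table and a system of
Riccati equations, followed by a linear equation for an auxiliary
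series $G_Y$. The numbers $X_n(t)$ are read off from $G_Y^2$. So
$G_Y$ is expanded in partial fractions, the expansion is squared, and
the resulting double sum is reduced to a single one by means of a
special relation which shows that $G_Y$ has constant term zero at
each pole.

In this paper we cut the table at its \emph{empty columns} instead.
The probability that prescribed columns stay empty is a product of
factors, one for each block that they leave. The factors do not
involve $t$, and they are found from one linear recurrence. Summing a
geometric series then gives the generating function of $X_n(t)$
itself in closed form, and one application of the residue theorem
gives the identity. The square $R_k^2$ arises because the table has
two ends.

The ingredients have precedents. That vacant sites screen the two
sides of a one-dimensional system from each other is the shielding
principle of adsorption theory \cite{Evans93}. The construction by
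independent arrival times appears in \cite{Runnenburg82,PS05}. The
closest argument to ours is that of Gerin \cite{Gerin15}, who used
this construction in the one-row problem to write the vacancy of a
site as the intersection of two independent events, one on each side.
Krapivsky and Luck \cite{KL23} sum geometric series over blocks for
the static model, in which jammed configurations are equally likely.
We have not found the product formula \eqref{prod} or the closed form
\eqref{F} in the literature.

The complete proof of the identity consists of
Sections~\ref{sec:gf} and~\ref{sec:id}. Sections~\ref{sec:mv}
and~\ref{sec:llt} recover the moment estimates and the limit theorems
of \cite{CHT15} from the same formula. No result of that paper is
assumed.

\section{Factorization and generating functions}
\label{sec:gf}

Give each seat an independent clock that rings once, at an
exponential time of mean $1$. When its clock rings, a seat is taken
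unless one of its neighbors has been taken already. This realizes the
model, since the next seat to be taken is always uniform among the
admissible ones. The final set $S$ of occupied seats is the
\emph{only} set with the following property:
\begin{equation}\label{char}
\begin{array}{c}
    \text{no two seats of $S$ are adjacent, and}\\
    \text{every seat outside $S$ has a neighbor in $S$
    that rings earlier.}
\end{array}
\end{equation}
Indeed, \eqref{char} decides the status of the seats one by one in
the order of their clocks.

A column holds at most one diner, so $V_n:=n-X_n$ is the number of
empty columns. The two seats of an empty column have different
neighbors in $S$, which cannot share a column. Thus an empty column
has one diner on each side, and these two sit in different rows, as
in the following example ($\bullet$ marks a diner).
\[
\begin{array}{cc|c|ccc|c|cc}
    \bullet&\circ&\circ&\bullet&\circ&\bullet&\circ&\circ&\bullet\\
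    \circ&\bullet&\circ&\circ&\bullet&\circ&\circ&\bullet&\circ
\end{array}
\]
In particular, the end columns are always occupied. For a table with
$m\ge1$ columns, let $\tau$ and $\tau'$ be the times at which the
first and the last column receive their diners, and put
\[
    \beta_m:=\mathbb{E}(e^{-\tau})=\mathbb{E}(e^{-\tau'}),\qquad
    \gamma_m:=\mathbb{E}(e^{-\tau-\tau'}),\qquad
    \beta_0=\gamma_0:=0.
\]

\begin{lmm}\label{lmm:prod}
Choose $r\ge1$ columns, and let $m_0,\dots,m_r\ge0$ be the lengths,
from left to right, of the blocks that remain when they are deleted.
Then
\begin{equation}\label{prod}
    \mathbb{P}(\text{the chosen columns are all empty})
    =2^{-r}\beta_{m_0}\gamma_{m_1}\cdots\gamma_{m_{r-1}}\beta_{m_r}.
\end{equation}
\end{lmm}
\begin{proof}
If some $m_j$ is zero, both sides vanish. Otherwise run the process
in each block separately, with the same clocks, and let $S'$ be the
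union of the resulting sets. The chosen columns are all empty if and
only if each of their $2r$ seats has a neighbor in $S'$ that rings
earlier. For if this condition holds, then $S'$ satisfies
\eqref{char}, so $S=S'$. Conversely, if $S$ avoids the chosen
columns, then its part in each block satisfies \eqref{char} for that
block, so again $S=S'$ and the condition holds.

Each chosen column is flanked by exactly two seats of $S'$. Let
$\mathscr{E}$ be the event that these two lie in different rows for
every chosen column, and let $T$ be the sum of the ringing times of
the $2r$ flanking seats, counted with multiplicity. Given the clocks
of the blocks, our condition has probability
$\mathbf{1}_{\mathscr{E}}\,e^{-T}$.

Exchanging the two rows of a block changes neither $T$ nor the law of
the clocks. Of the $2^r$ ways to make such exchanges in the blocks
$1,\dots,r$, exactly one produces $\mathscr{E}$, the choices being
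forced from left to right. Hence the probability we want is
$2^{-r}\mathbb{E}(e^{-T})$. This is \eqref{prod}, because the blocks
are independent.
\end{proof}

The factors are expressed through the entire functions
\[
    g(w):=\int_0^1e^{-wx^2/2}\dd x
    =\sum_{m\ge0}\frac{(-w/2)^m}{(2m+1)\,m!},\qquad
    b(w):=e^{-w/2}-(1-w)g(w).
\]
We note from the series that
\begin{equation}\label{g-de}
    2wg'(w)+g(w)=e^{-w/2}.
\end{equation}

\begin{lmm}\label{lmm:BC}
We have
\[
    B(w):=\sum_{m\ge0}\beta_mw^m=\frac{b(w)}{1-w},\qquad
    C(w):=\sum_{m\ge0}\gamma_mw^{m+1}=\frac{e^{-w}}{1-w}-1.
\]
\end{lmm}
\begin{proof}
Place at an end of the table an extra independent clock of the same
kind, with no effect on the seating. Call it \emph{late} if that end
column is already occupied when it rings. Then $\beta_m$ is the
probability that one extra clock is late, and $\gamma_m$ is the
probability that two, one at each end, are both late. Let $\alpha_m$
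be defined as $\beta_m$, but with one seat removed from the column
farthest from the extra clock, and let $\alpha_0:=1$.

Condition on the first clock to ring. If it is an extra clock, that
clock is not late. If it is a seat, the two sides of its column
evolve independently from then on, and an extra clock with $k$
columns between it and that seat is late with probability $\alpha_k$.
There are $2m$, $2m+1$ and $2m+2$ clocks in the three settings, so
for $m\ge1$
\[
    2m\alpha_m=2\sum_{0\le k<m}\alpha_k-\alpha_{m-1},\qquad
    (2m+1)\beta_m=2\sum_{0\le k<m}\alpha_k,
\]
\[
    (m+1)\gamma_m=\sum_{0\le k<m}\alpha_k\alpha_{m-1-k}.
\]
For $A(w):=\sum_{m\ge0}\alpha_mw^m$ the first relation reads
$A'/A=(1-w)^{-1}-\frac12$, whence $A=e^{-w/2}/(1-w)$ and
$\alpha_m-\alpha_{m-1}=(-\frac12)^m/m!$. The first two relations
together give
\[
    \beta_m=\alpha_m-\frac{\alpha_m-\alpha_{m-1}}{2m+1},
    \qquad\text{that is,}\qquad B=A-g.
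\]
The third reads $C'=wA^2=\bigl(e^{-w}/(1-w)\bigr)'$, and $C(0)=0$.
\end{proof}

\begin{prop}\label{prop:F}
For $t\ne0$ and small $|w|$,
\begin{equation}\label{F}
    F(w,t):=\sum_{n\ge1}t^{-n}X_n(t)\,w^{n-1}
    =\frac1{1-w}\left(1+
    \frac{(1-t)\,b(w)^2}{(1+t)(1-w)-(1-t)e^{-w}}\right).
\end{equation}
\end{prop}
\begin{proof}
Write $t^{-1}=1+2\lambda$. Then
$t^{-n}X_n(t)=\mathbb{E}\bigl((1+2\lambda)^{V_n}\bigr)
=\sum_{r\ge0}(2\lambda)^r\,\mathbb{E}\binom{V_n}{r}$. Summing
\eqref{prod} over all choices of $r$ columns, we obtain
\begin{equation}\label{binom}
    \sum_{n\ge1}\mathbb{E}\binom{V_n}{r}w^{n-1}=2^{-r}B^2C^{r-1}
    \qquad(r\ge1).
\end{equation}
Thus $F=(1-w)^{-1}+\lambda B^2/(1-\lambda C)$, which is \eqref{F} by
Lemma~\ref{lmm:BC}.
\end{proof}

Since $b(1)^2=e^{-1}$, the singularity of \eqref{F} at $w=1$ is
removable when $t\ne1$.

\section{The first two moments}
\label{sec:mv}

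The cases $r=1,2$ of \eqref{binom} already give the following result
of \cite{CHT15}. Let $\Phi$ be the standard normal distribution
function, and set
\[
    \mu:=1-\frac1{2e},\qquad \sigma^2:=\frac3{4e^2},\qquad
    \kappa:=e^{1/2}g(1)=\sqrt{\frac{\pi e}2}\,\bigl(2\Phi(1)-1\bigr).
\]

\begin{thm}\label{thm:mv}
As $n\to\infty$,
\begin{align*}
    \mathbb{E}(X_n)&=\mu n+\frac{2\kappa-1}{2e}
    +O\left(\frac1{(n+3)!}\right),\\
    \mathbb{V}(X_n)&=\sigma^2n+\frac{5-4\kappa-2\kappa^2}{4e^2}
    +O\left(\frac{2^n}{(n+4)!}\right).
\end{align*}
\end{thm}
\begin{proof}
Write $[w^m]f$ for the coefficient of $w^m$ in $f$. By \eqref{binom},
\[
    \mathbb{E}(V_n)=[w^{n-1}]\frac{b^2}{2(1-w)^2},\qquad
    \mathbb{E}(V_n^2)=[w^{n-1}]\frac{e^{-w}b^2}{2(1-w)^3}.
\]
By \eqref{g-de}, $b=w(g+2g')$, so
$[w^m]b=2(-\frac12)^{m-1}/\bigl((4m^2-1)(m-1)!\bigr)
=O(2^{-m}/(m+1)!)$ for $m\ge1$. The binomial theorem then gives
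\[
    [w^m]b^2=O\left(\frac1{(m+2)!}\right),\qquad
    [w^m]e^{-w}b^2=O\left(\frac{2^m}{(m+2)!}\right).
\]
We bound the errors as in \cite{CHT15}. If $f=\sum f_mw^m$ is entire,
termwise division shows that $[w^{n-1}]f/(1-w)^d$ is the contribution
of the principal part at $w=1$ plus
$(-1)^d\sum_{m\ge n+d-1}\binom{m-n}{d-1}f_m$. With $y:=1-w$, we find
from \eqref{g-de} that
\begin{align*}
    e\,b^2&=1+(1-2\kappa)y+(\kappa^2-2\kappa+\tfrac32)y^2+O(y^3),\\
    e^{2-w}b^2&=1+(2-2\kappa)y+(\kappa^2-4\kappa+3)y^2+O(y^3).
\end{align*}
Therefore
\begin{align*}
    2e\,\mathbb{E}(V_n)&=n+1-2\kappa+O(1/(n+3)!),\\
    2e^2\,\mathbb{E}(V_n^2)&=\tfrac12n(n+1)+(2-2\kappa)n
    +\kappa^2-4\kappa+3+O(2^n/(n+4)!),
\end{align*}
and the theorem follows from $X_n=n-V_n$.
\end{proof}

\section{The identity for $X_n(t)$}
\label{sec:id}

For $t\ne0,-1$ put
\[
    q:=\frac{1-t}{1+t},\qquad D(w):=1-w-qe^{-w},
    \qquad\text{so that}\qquad
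    F=\frac1{1-w}\left(1+\frac{q\,b^2}{D}\right).
\]
The equation $D(w)=0$ says that $(w-1)e^{w-1}=-q/e$. For
$\zeta\ne0,-1/e$, the solutions of $We^W=\zeta$ are the distinct
values $W_k(\zeta)$, $k\in\mathbb{Z}$, of the branches of Lambert's
function, while for $\zeta=0$ there is only $W_0(0)=0$; see
\cite{Corless96}. Since $q\ne1$, the zeros of $D$ are the numbers
$w_k=t\rho_k(t)$, where, in the notation of \cite{CHT15},
\[
    \rho_k(t):=\frac1t\left(1+
    W_k\left(-e^{-1}\frac{1-t}{1+t}\right)\right).
\]
When $t=1$, only the index $k=0$ is present.

\begin{thm}\label{thm:id}
For $n\ge1$ and $t\in\mathbb{C}\setminus\{0,-1\}$,
\begin{equation}\label{id}
    X_n(t)=t\sum_{k\in\mathbb{Z}}R_k(t)^2\rho_k(t)^{-n-1},
\end{equation}
where the series converges absolutely and
\[
    R_k(t):=\frac1t\left(1-\frac{1-t}{2(1+t)}
    \int_0^1v^{-1/2}e^{-t\rho_k(t)(1+v)/2}\dd v\right).
\]
At $t=-1$ we have, for $n\ge1$,
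\begin{equation}\label{m1}
    X_n(-1)=-\frac{(-2)^{n-1}}{n}\sum_{0\le k<n}
    \frac{k!\,(n-1-k)!}{(2k)!\,(2n-2-2k)!},
\end{equation}
and, as $n\to\infty$,
\begin{equation}\label{m1-asymp}
    X_n(-1)=\frac{(-1)^n\pi}{2n\,(n-2)!}\bigl(1+O(2^{-n})\bigr).
\end{equation}
\end{thm}

At $t=0$ the terms of \eqref{id} are undefined, and the identity
holds as a limit because $X_n(t)$ is a polynomial. By absolute
convergence, the terms with $|\rho_k(t)|\ge c$ contribute $O(c^{-n})$
for fixed $t$ and $c$, so \eqref{id} is an asymptotic expansion as
well. By Stirling's formula, \eqref{m1-asymp} implies
\[
    X_n(-1)=\frac{n!\,(-4)^n}{(2n)!}\cdot\frac{\sqrt{\pi n}}{2}
    \left(1-\frac9{8n}+O(n^{-2})\right).
\]
The arXiv version of \cite{CHT15} has
$\frac2{\sqrt{\pi n}}\bigl(1+\frac9{8n}+O(n^{-2})\bigr)$ after the
dot, which is the reciprocal of the correct factor. For instance,
$X_5(-1)=-\frac{83}{1575}\approx-0.0527$; here \eqref{m1-asymp} gives
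$-0.0524$ and the printed formula gives $-0.0209$.

\begin{proof}
For $t=1$ both sides of \eqref{id} equal $1$, so let $t\ne0,\pm1$.
Constants below may depend on $t$.

\smallskip
\emph{Residues.} Apart from the $w_k$, the function $F$ has no
singularities. Since $D'=-w-D$ and $D(0)\ne0$, each $w_k$ is a simple
zero, with $D'(w_k)=-w_k$. Using $(1-w_k)e^{w_k}=q$, we get
\[
    \operatorname*{Res}_{w=w_k}F=-\frac{e^{w_k}b(w_k)^2}{w_k},
    \qquad
    e^{w_k/2}b(w_k)=1-qe^{-w_k/2}g(w_k)=tR_k(t),
\]
the last step by the substitution $v=x^2$.

\smallskip
\emph{The numerator.} Let $|w|\ge1$, $\delta:=|w|^{-1/2}$ and
$M:=|e^{-w/2}|$. An integration by parts gives
\[
    g(w)=\int_0^\delta e^{-wx^2/2}\dd x
    -\left[\frac{e^{-wx^2/2}}{wx}\right]_{x=\delta}^{x=1}
    -\int_\delta^1\frac{e^{-wx^2/2}}{wx^2}\dd x.
\]
By convexity, $|e^{-wx^2/2}|=M^{x^2}\le1+x^2M$ on $[0,1]$, so each of
the three terms is $O(\delta+\delta^2M)$. Hence
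\begin{equation}\label{b-bd}
    b(w)^2=O\bigl(|w|+|e^{-w}|\bigr)\qquad(|w|\ge1).
\end{equation}

\emph{The denominator.} Let $\Gamma$ be the boundary of the square
with center $\bfi\arg q$ and sides of length $2L$ parallel to the
axes, where $L=2\pi j-\pi/2$ and $j$ is a large integer. On the top
side $qe^{-w}=\bfi|qe^{-w}|$, and on the bottom side
$qe^{-w}=-\bfi|qe^{-w}|$. On both, therefore,
$|\Im D|=|\Im w|+|qe^{-w}|$. On the right side $e^{-w}$ is negligible
compared with $w$, and on the left side $w$ is negligible compared
with $e^{-w}$. So $|w|+|e^{-w}|=O(|D|)$ on all of $\Gamma$, and
\eqref{b-bd} yields $F=O(1/L)$ there.

\smallskip
\emph{Summation.} For every $n\ge1$, the residue theorem now gives
\[
    t^{-n}X_n(t)-\sum_{w_k\text{ inside }\Gamma}t^2R_k(t)^2w_k^{-n-1}
    =\frac1{2\pi\bfi}\oint_\Gamma\frac{F(w,t)}{w^n}\dd w=O(L^{-n}),
\]
and \eqref{id} follows on letting $j\to\infty$. The convergence is
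absolute: by \eqref{b-bd},
$t^2R_k(t)^2=O(1+|w_ke^{w_k}|)=O(1)$, and $\sum|w_k|^{-2}<\infty$
because $D$ is entire of order one \cite[Ch.~VIII]{Titchmarsh39}.

\smallskip
\emph{The point $t=-1$.} Let $h:=e^{w/2}g$. By \eqref{F} and
\eqref{g-de},
\[
    F(w,-1)=2h-(1-w)h^2,\qquad 2wh'=1-(1-w)h.
\]
The second relation gives
$1+wh=\sum_{k\ge0}\frac{2^kk!}{(2k)!}w^k$, and the two together give
$(wF)'=(1+wh)^2$. Thus
\[
    (-1)^nnX_n(-1)=[w^{n-1}](1+wh)^2,
\]
which is \eqref{m1}. Next we use a classical device for the Gaussian
integral. By \eqref{g-de},
$(wg^2)'=\int_0^1e^{-w(1+x^2)/2}\dd x$, so that
$wg^2=\frac\pi2-2\int_0^1(1+x^2)^{-1}e^{-w(1+x^2)/2}\dd x$. Hence
\[
    (1+wh)^2=1+\frac\pi2\,we^w
    +2w\int_0^1\frac{x^2}{1+x^2}\,e^{w(1-x^2)/2}\dd x.
\]
For $n\ge2$ the coefficient of $w^{n-1}$ on the right is
$\bigl(\frac\pi2+O(2^{-n})\bigr)/(n-2)!$, and this proves
\eqref{m1-asymp}.
\end{proof}

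\section{Limit theorems}
\label{sec:llt}

Finally we derive the approximation theorems of \cite{CHT15}. The
method is the usual one for quasi-powers; see \cite{Hwang98} and
\cite[Ch.~IX]{FS09}. The only point particular to the model is the
position of the poles of $F$ when $|t|=1$, and this is settled by the
positivity of a power series.

\begin{thm}\label{thm:llt}
With $\mu$ and $\sigma$ as in Section~\ref{sec:mv},
\begin{equation}\label{BE}
    \sup_{x\in\mathbb{R}}\left|\mathbb{P}\left(
    \frac{X_n-\mu n}{\sigma\sqrt n}\le x\right)-\Phi(x)\right|
    =O(n^{-1/2}),
\end{equation}
and, uniformly for $x=o(n^{1/6})$,
\begin{equation}\label{LLT}
    \mathbb{P}\bigl(X_n=\lfloor\mu n+x\sigma\sqrt n\rfloor\bigr)
    =\frac{e^{-x^2/2}}{\sigma\sqrt{2\pi n}}
    \left(1+O\left(\frac{1+|x|^3}{\sqrt n}\right)\right).
\end{equation}
\end{thm}
\begin{proof}
By \eqref{F} and $b(1)^2=e^{-1}$, the function $F$ is the quotient of
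an entire function of $(w,t)$ by
\[
    H(w,t):=(1+t)(1-w)e^w-(1-t)
    =2t-(1+t)\sum_{j\ge2}\frac{j-1}{j!}\,w^j.
\]
The coefficients of the last series are positive and add up to $1$.
Hence
\begin{equation}\label{aper}
    H(w,t)\ne0\qquad(|w|\le1,\ |t|=1,\ t\ne1).
\end{equation}
Also $H(w,1)=2(1-w)e^w$, so by Rouch\'e's theorem $w_0$ is the only
zero of $H$ in $|w|\le2$ when $t$ is near $1$. Taking the circle
$|w|=2$ in place of $\Gamma$, we obtain, uniformly for complex $s$
near $0$,
\begin{equation}\label{qp}
    X_n(e^s)=e^{nu(s)+v(s)}\bigl(1+O((3/4)^n)\bigr).
\end{equation}
Here $v$ is analytic with $v(0)=0$, and, since
$W_0(\zeta)=\zeta-\zeta^2+O(\zeta^3)$,
\[
    u(s):=-\log\rho_0(e^s)
    =s-\log\bigl(1+W_0(e^{-1}\tanh\tfrac s2)\bigr)
    =\mu s+\tfrac12\sigma^2s^2+O(s^3).
\]

Let $m:=\lfloor\mu n+x\sigma\sqrt n\rfloor$, and let $s$ be the small
real solution of $u'(s)=m/n$, so that $s=O((1+|x|)/\sqrt n)$. Then
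\[
    \mathbb{P}(X_n=m)=\frac1{2\pi}\int_{-\pi}^{\pi}
    X_n(e^{s+\bfi\theta})\,e^{-m(s+\bfi\theta)}\dd\theta.
\]
Fix $\theta_0>0$ so small that, for $|\theta|\le\theta_0$ and large
$n$, \eqref{qp} applies at $s+\bfi\theta$ and
$\Re u(s+\bfi\theta)\le u(s)-\sigma^2\theta^2/4$. By \eqref{aper} and
compactness, there is $c>1$ such that $H(w,e^{s+\bfi\theta})$ is
bounded away from $0$ for $|w|\le c$,
$\theta_0\le|\theta|\le\pi$ and large $n$. By Cauchy's estimate, this
range of $\theta$ contributes $O(c^{-n}e^{o(n)})$, which is
negligible. On $|\theta|\le\theta_0$ we have
\[
    nu(s+\bfi\theta)-m(s+\bfi\theta)
    =nu(s)-ms-\tfrac12nu''(s)\theta^2+O(n|\theta|^3),
\]
so by Laplace's method this range contributes
\[
    \frac{e^{nu(s)-ms}}{\sigma\sqrt{2\pi n}}
    \bigl(1+O(|s|+n^{-1/2})\bigr).
\]
Since
\[
    nu(s)-ms=-\frac{(m-\mu n)^2}{2\sigma^2n}+O(n|s|^3)
    =-\frac{x^2}2+O\left(\frac{1+|x|^3}{\sqrt n}\right),
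\]
we arrive at \eqref{LLT}.

Now sum \eqref{LLT} over the integers in any subinterval of
$|m-\mu n|\le\sigma\sqrt n\log n$. The result differs from the
corresponding normal integral by $O(n^{-1/2})$, uniformly. In
particular the whole interval has probability $1-O(n^{-1/2})$, and
\eqref{BE} follows.
\end{proof}

\end{document}
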